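# Optimal search efficiency in a bounded heterogeneous interval for every interpretation of the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a searcher with diffusivity $D(x)$ that starts at a reflecting wall, $x=L$, and looks for a target at $x=0$. The efficiency $\langle 1/t\rangle$ had been calculated for general $D(x)$, and optimized, only in the Stratonovich interpretation ($A=1$). Here we treat every interpretation $A\in[0,2]$. We prove that the ratio between the efficiencies of any two profiles lies between a weighted harmonic mean and a weighted geometric mean of the ratio of the profiles. As a consequence, exactly one profile of given average maximizes $\langle 1/t\rangle$. It is monotone, has explicit boundary values, and is the limit of a geometrically convergent iteration. Its gain over the homogeneous medium is determined exactly to order $(A-1)^2$, and lies between 4% and 7.5% in the Itô and anti-Itô cases. We also extend two Stratonovich identities, the invariance under shuffling and the proportionality between $\langle 1/t\rangle$ and $1/\langle t\rangle$, to sharp inequalities for all $A$.

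## 1. Introduction

The time that a randomly moving agent needs to find a target controls many processes in chemistry, cell biology and ecology [1, 2]. Often the search region is bounded and the mobility changes from place to place. It is then natural to ask which kind of heterogeneity helps the search, and by how much.

Searches with space-dependent diffusivity have been analysed in two-zone media [3, 4], on the half-line [5], under resetting [6], and for small or weakly reactive targets [7]. The works closest to ours are those of Menon, dos Santos and Anteneodo [8] and of Menon [9], whose results we recall after fixing the model.

The searcher obeys, in Itô form,
$$\dot x=(1-A/2)D'(x)+\sqrt{2D(x)}\,\eta(t),\tag{1}$$
where $\eta$ is Gaussian white noise. The values $A=2,1,0$ give the Itô, Stratonovich and anti-Itô interpretations. We abbreviate
$$a=A/2,\qquad b=a(1-a),\qquad \delta=A-1 .$$
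The survival probability satisfies
$$\partial_tQ=\frac1m\,\partial_{x_0}\Big(\frac1r\,\partial_{x_0}Q\Big),\qquad r=D^{a-1},\quad m=D^{-a},\tag{2}$$
with absorption at $0$ and reflection at $L$. Equation (2) defines the process for every measurable $D>0$ such that $D$, $r$ and $m$ are integrable, and all such profiles are allowed.

We choose units in which $L$ and the average diffusivity $D_0$ equal one, and call $D$ *normalized* if $\int D=1$. Integrals without limits run over $[0,1]$. Efficiencies are then measured in units of $D_0/L^2$. Unless otherwise stated, the search starts at $x_0=L$.

If $\tilde\wp(s)$ is the Laplace transform of the first-passage time distribution, the two standard efficiencies are [8, 10]
$$\varepsilon_1=\frac1{\langle t\rangle},\qquad \varepsilon_2=\Big\langle \frac1t\Big\rangle=\int_0^\infty\tilde\wp(s)\,ds .\tag{3}$$
The homogeneous medium has $\varepsilon_1=2$ and $\varepsilon_2=4G$, where $G$ is Catalan's constant.

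For $A=1$, Ref. [8] proved three properties: the homogeneous medium is optimal, shuffling the profile has no effect, and $\varepsilon_2=2G\varepsilon_1$. For $A\ne1$, it obtained $\varepsilon_2$ only for special profiles. It also stated, on the basis of examples, that a heterogeneous optimum exists and is different for the two measures.

Ref. [9] recently solved the optimization of $\varepsilon_1$. Among normalized profiles,
$$\max\varepsilon_1=\frac{18}{9-\delta^2},\quad\text{attained at}\quad D=\frac{3}{2+b}\Big[b+\sqrt{a^2x+(1-a)^2(1-x)}\Big].\tag{4}$$
That solution rests on the fact that $\langle t\rangle$ is an explicit double integral, convex in $D$. No such formula is available for $\varepsilon_2$, and to our knowledge its optimization has remained open for every $A\neq1$. This is the problem addressed here.

In Sec. 2 we obtain two-sided bounds on $\varepsilon_2$ for arbitrary $D$ and $A$. In Sec. 3 we construct the optimal profile and evaluate its gain. Sec. 4 deals with shuffling, the ratio of the two measures, and other initial positions. Sec. 5 contains final remarks, and the longer proofs are in the appendices.

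## 2. Search efficiency under arbitrary interpretation

### 2.1. Obtaining $\langle 1/t\rangle$

For $s>0$, define two pairs of nonnegative functions by
$$\begin{aligned}f'&=-rj,& j'&=-smf,& f(1)&=1,& j(1)&=0,\\ u'&=rv,& v'&=smu,& u(0)&=0,& v(0)&=1.\end{aligned}\tag{5}$$
The combination $\phi=fv+ju$ does not depend on $x$, and Eq. (2) gives
$$\tilde\wp(x_0,s)=\frac{f(x_0)}{\phi(s)},\qquad \phi=f(0)=v(1).\tag{6}$$
Thus $\varepsilon_2=\int_0^\infty ds/\phi$ when $x_0=1$. Iterating Eq. (5) yields the classical series of the theory of strings [11],
$$\phi=1+\sum_{n\ge1}c_ns^n,\qquad c_n=\int_{0<x_1<\dots<x_{2n}<1}\ \prod_{i=1}^n r(x_{2i-1})\,m(x_{2i})\,d^{2n}x,\tag{7}$$
where $c_1=\langle t\rangle$ and $0<c_n\le(\int r\int m)^n/n!^2$.

Equation (7) makes sense for any positive integrable pair $(r,m)$, and it has the following immediate consequences.

- The function $1/\phi$ decays faster than any power of $s$. By dominated convergence, $\varepsilon_2$ is continuous in $(r,m)\in L^1\times L^1$.
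- The function $\phi$ is unchanged by $(r,m)\to(\lambda r,m/\lambda)$, and by a change of coordinate that preserves $r\,dx$ and $m\,dx$.
- The efficiency scales as $\varepsilon_2[\lambda D]=\lambda\varepsilon_2[D]$.
- The exchange $D(x)\to D(1-x)$, $A\to2-A$ leaves $\phi$ unchanged. This is the symmetry noted in [8], a case of Siegmund duality [12].

### 2.2. Comparing two profiles

Perturb the coefficients to $re^{\tau\alpha}$ and $me^{\tau\beta}$, with bounded functions $\alpha(x)$ and $\beta(x)$. Appendix A shows that
$$\partial_\tau\ln\phi\,\big|_{\tau=0}=\int(\alpha p+\beta q),\qquad p=\frac{rvj}{\phi},\quad q=\frac{smuf}{\phi}.\tag{8}$$
Let an overline denote the average over $s>0$ with probability density $1/(\varepsilon_2\phi)$, and define
$$g[D]=(1-a)\,\overline p+a\,\overline q .\tag{9}$$
A constant $\alpha$ or $\beta$ just rescales $s$, so $\int p=\int q=s\,\partial_s\ln\phi$. An integration by parts gives $\int\overline p=\int\overline q=1$. Hence $g$ is a probability density on $[0,1]$.

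Our basic result is that, **for every $A\in[0,2]$ and any two profiles $D$ and $\hat D$,**
$$\left(\int g\,\frac{D}{\hat D}\right)^{-1}\le\ \frac{\varepsilon_2[\hat D]}{\varepsilon_2[D]}\ \le\ \exp\int g\ln\frac{\hat D}{D},\qquad g=g[D].\tag{10}$$
The two sides are the harmonic and geometric means of $\hat D/D$ with the same weight. They agree to first order in $\hat D/D-1$.

To prove the upper bound, set $s=e^\sigma$. Each term of Eq. (7) is an integral of exponentials of affine functions of $(\tau,\sigma)$. By Hölder's inequality, $\ln\phi$ is therefore jointly convex in $(\tau,\sigma)$.

Prékopa's theorem [13] states that integrating a log-concave function over some of its variables gives a log-concave function of the others. Applied to $e^\sigma/\phi$, it shows that $\ln\varepsilon_2$ is concave in $\tau$. This function lies below its tangent at $\tau=0$, so
$$\ln\frac{\varepsilon_2[\hat r,\hat m]}{\varepsilon_2[r,m]}\le-\int\Big(\overline p\,\ln\frac{\hat r}{r}+\overline q\,\ln\frac{\hat m}{m}\Big).\tag{11}$$
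Inserting $\hat r=\hat D^{a-1}$ and $\hat m=\hat D^{-a}$ gives the upper bound in Eq. (10).

The lower bound follows from a second property: $\ln\phi$ is concave in $1/D$. This is proved in Appendix A, which also covers unbounded ratios $\hat D/D$.

### 2.3. Explicit bounds for arbitrary $D(x)$

For $D=1$ and $k=\sqrt s$, we have $f=\cosh k(1-x)$ and $v=\cosh kx$. Substituting in Eq. (8) gives $\overline p=1-h$ and $\overline q=1+h$, where
$$h(x)=\frac1{4G}\int_0^\infty\frac{k^2\sinh[k(2x-1)]}{\cosh^2k}\,dk .\tag{12}$$
The function $h$ is odd about $x=1/2$ and increases from $-1$ to $1$. With $g_H=1+\delta h$, Eq. (10) gives, for every profile and interpretation,
$$\frac{4G}{\int g_H/D}\ \le\ \langle 1/t\rangle\ \le\ 4G\exp\int g_H\ln D .\tag{13}$$

## 3. Optimal search for $x_0=L$

### 3.1. Obtaining the optimal profile

Let $\varepsilon_2^*$ be the supremum of $\varepsilon_2$ over normalized profiles. Maximizing the lower bound in Eq. (10) over $\hat D$ suggests the iteration
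$$D_1=1,\qquad D_{n+1}=\frac{\sqrt{D_ng_n}}{Z_n},\qquad Z_n=\int\sqrt{D_ng_n}\le1,\tag{14}$$
where $g_n=g[D_n]$. Multiplicative updates of this kind are familiar from information theory and optimal design [14, 15].

The two sides of Eq. (10), together with Gibbs' inequality $\int g\ln\hat D\le\int g\ln g$ for normalized $\hat D$, give
$$\varepsilon_2[D_{n+1}]\ge\frac{\varepsilon_2[D_n]}{Z_n^2},\qquad \varepsilon_2^*\le\varepsilon_2[D_n]\exp\int g_n\ln\frac{g_n}{D_n}.\tag{15}$$
Each step thus improves the efficiency and also bounds the remaining error.

In Appendix B we prove that, **for every $A\in[0,2]$, the iteration converges geometrically in $L^1$ to a profile $D_*$ that attains $\varepsilon_2^*$ and satisfies $g[D_*]=D_*$.**

Conversely, suppose that a normalized profile satisfies $g[D_*]=D_*$. Then Eq. (10) gives, for every normalized $D$,
$$\varepsilon_2[D]\le\varepsilon_2[D_*]\exp\Big(-\int D_*\ln\frac{D_*}{D}\Big).\tag{16}$$
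The integral is a relative entropy, which is positive unless $D=D_*$ almost everywhere. Hence **$D_*$ is the only maximizer and the only normalized solution of $g[D]=D$.** Since $g_H=1$ only when $\delta=0$, the homogeneous medium is optimal if and only if $A=1$.

These conclusions about $D_*$, apart from the last sentence, also hold in a spherical shell of any dimension $d$, when the searcher starts on the reflecting sphere and the other sphere absorbs. This is the geometry of [9]. With radial coordinate $\rho$, the volume constraint fixes the integral of $\tilde D=\rho^{d-1}D$, and
$$r=\rho^{-a(d-1)}\tilde D^{a-1},\qquad m=\rho^{(1+a)(d-1)}\tilde D^{-a}.$$
The prefactors are fixed and bounded above and away from zero. They leave Eq. (10) unchanged and affect only the constants in Appendix B.

### 3.2. Properties of the optimal profile

We return to the interval. Appendix C shows that $D_*$ is strictly increasing for $A>1$ and strictly decreasing for $A<1$. Its boundary values are
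$$D_*(0)=\frac{3(2-A)}{4-A},\qquad D_*(1)=\frac{3A}{2+A},\tag{17}$$
and in the interior it obeys
$$\big[(2+b)D_*-3b\big]D_*'=\delta\,N(x),\qquad N=\overline{s\,(1-2uj/\phi)} .\tag{18}$$

The profile (4) has the same boundary values, but for it the left side of Eq. (18) is constant. In contrast, $N$ tends to $\overline s$ at both ends and is strictly smaller inside. Therefore **the optimal profiles of $\varepsilon_1$ and $\varepsilon_2$ differ for every $A\neq1$**, which proves the statement made in [8].

### 3.3. Maximal gain

Let $\Gamma(A)=\varepsilon_2^*/4G$ be the optimal gain over the homogeneous medium. We have
$$\Big(\int\sqrt{g_H}\Big)^{-2}\le\Gamma(A)\le\exp\int\Psi(g_H),\qquad \Psi(g)=g\ln g-(2+g)\ln\frac{2+g}{3}.\tag{19}$$
The lower bound is the first step of Eq. (15). The upper bound comes from applying Eq. (11) in a coordinate adapted to the profile, as shown in Appendix D. Evaluating both sides gives
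$$1+0.04\,\delta^2\le\Gamma(A)\le\exp\Big(\frac{\delta^2}{18}+\frac{\delta^4}{63}\Big)<1.075 .\tag{20}$$
At $A=1$ this reduces to the optimality of the homogeneous medium found in [8].

The upper bound in Eq. (19) is exact to leading order:
$$\Gamma(A)=1+\kappa\,\delta^2+O(\delta^4),\qquad \kappa=\frac13\int h^2\approx0.055 .\tag{21}$$
Table 1 compares the two measures. For every $A\ne1$, heterogeneity can improve $\varepsilon_2$, but by strictly less than it can improve $\varepsilon_1$.

| | $1/\langle t\rangle$ (Ref. [9]) | $\langle1/t\rangle$ (this work) |
|---|---|---|
| Optimal profile | Eq. (4) | Eqs. (14), (17), (18) |
| Gain near $A=1$ | $1+\delta^2/9+O(\delta^4)$ | $1+\kappa\delta^2+O(\delta^4)$ |
| Gain for $A=0,2$ | $1.125$ | between $1.04$ and $1.075$ |

*Table 1. Optimal searches at fixed average diffusivity, for $x_0=L$.*

## 4. Further properties under arbitrary interpretation

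### 4.1. Shuffling the profile

Call a profile *favourable* if $\delta\,D(x)$ is nondecreasing in $x$, and *unfavourable* if it is nonincreasing. Let $D^\sharp$ be the favourable monotone rearrangement of $D$. Appendix E shows that
$$\tilde\wp[D](s)\le\tilde\wp[D^\sharp](s)\qquad\text{for all }s>0.\tag{22}$$
Integrating over $s$, and expanding at $s=0$, shows that **among all shufflings of a medium, the sorted one maximizes both efficiencies.**

For $A=0$ and $A=2$ only one coefficient varies, and this is a rearrangement problem of the type studied by Essén [16] and Karaa [17]. For intermediate $A$, the coefficients $r$ and $m$ must be rearranged together.

### 4.2. Ratio between the two measures

For a favourable profile, Appendix E gives
$$\tilde\wp(s)\le\frac1{\cosh\sqrt{2s\langle t\rangle}},\qquad\text{hence}\qquad\varepsilon_2\le2G\,\varepsilon_1 .\tag{23}$$
Both inequalities are reversed for an unfavourable profile. In either class, $\varepsilon_2=2G\varepsilon_1$ only if $A=1$ or $D$ is constant. The Stratonovich ratio $2G$ thus separates the two classes of monotone media.

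Combining Eqs. (22) and (23) with Eq. (4), every normalized profile satisfies
$$\tilde\wp(s)\le\frac1{\cosh\sqrt{(1-\delta^2/9)\,s}}\qquad\text{for all }s>0.\tag{24}$$
The bound of [9] on $\langle t\rangle$ is the first-order term of this inequality at $s=0$.

### 4.3. Arbitrary initial position

For $x_0<1$, Eq. (6) reads $\tilde\wp=1/(v+uj/f)$, evaluated at $x_0$. Here $v(x_0)$ is the function $\phi$ of the shorter interval $[0,x_0]$, on which the average diffusivity is at most $1/x_0$. Dropping the positive term $uj/f$ and restoring units gives
$$\langle1/t\rangle\le4G\,\Gamma(A)\,\frac{D_0L}{x_0^3}.\tag{25}$$

For $A<1$, the right side is the exact supremum. To see this, set $D=\nu$ on $(x_0,1]$, and spend the rest of the budget on the rescaled profile $D_*$ in $[0,x_0]$. For small $\nu$ and $\ell=\sqrt\nu$, Eq. (5) gives
$$j(x_0)\le j(x_0+\ell)+s\ell\nu^{-a}f(x_0),\qquad f(x_0)\ge\ell\nu^{a-1}j(x_0+\ell).$$
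Hence $j/f\le(1+s)\nu^{1/2-a}$ at $x_0$, which tends to zero as $\nu\to0$. Dominated convergence completes the proof.

## 5. Final remarks

For a search starting at the wall, we have bounded $\langle1/t\rangle$ from both sides for arbitrary diffusivity and arbitrary interpretation. Two properties make this possible: $\ln\varepsilon_2$ is concave in $\ln D$, and $\ln\phi$ is concave in $1/D$. Together they give a unique optimal medium and a convergent construction of it with an error bound.

Each of the three Stratonovich properties of [8] now has a counterpart for all $A$. The optimality of the homogeneous medium extends to Eqs. (19)–(21), the invariance under shuffling to Eq. (22), and the proportionality of the two measures to Eq. (23).

Two questions remain open. We have not found a closed form for $D_*$ or $\Gamma(A)$ when $A\neq1$. For $x_0<L$ and $A\ge1$, we give only the upper bound (25) and do not determine the optimum.

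## References

[1] Redner S 2001 *A Guide to First-Passage Processes* (Cambridge University Press)
[2] Bénichou O and Voituriez R 2014 *Phys. Rep.* **539** 225
[3] Godec A and Metzler R 2015 *Phys. Rev. E* **91** 052134
[4] Vaccario G, Antoine C and Talbot J 2015 *Phys. Rev. Lett.* **115** 240601
[5] dos Santos M A F, Menon Jr L and Anteneodo C 2022 *Phys. Rev. E* **106** 044113
[6] Menon Jr L and Anteneodo C 2024 arXiv:2408.04726
[7] Tung H-R and Lawley S D 2026 arXiv:2601.08740
[8] Menon Jr L, dos Santos M A F and Anteneodo C 2023 arXiv:2311.00818
[9] Menon L 2026 arXiv:2611.17470, Eqs. (32) and (33), with $\alpha=1-A/2$
[10] Palyulin V V, Chechkin A V and Metzler R 2014 *Proc. Natl Acad. Sci.* **111** 2931
[11] Kac I S and Krein M G 1974 *Amer. Math. Soc. Transl. (2)* **103** 19
[12] Siegmund D 1976 *Ann. Probab.* **4** 914
[13] Prékopa A 1973 *Acta Sci. Math. (Szeged)* **34** 335
[14] Blahut R E 1972 *IEEE Trans. Inf. Theory* **18** 460
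[15] Silvey S D, Titterington D M and Torsney B 1978 *Commun. Stat. Theory Methods* **7** 1379
[16] Essén M 1986 *J. Math. Anal. Appl.* **115** 278
[17] Karaa S 2004 *J. Inequal. Pure Appl. Math.* **5**(4) Art. 90

## Appendix A. Variations of $\phi$ and proof of Eq. (10)

**First variation.** Let $(f_\tau,j_\tau)$ solve Eq. (5) with the perturbed coefficients, and keep $(u,v)$ unperturbed. Integrating $(f_\tau v+j_\tau u)'$ gives
$$\phi_\tau-\phi=\int\big[(e^{\tau\alpha}-1)\,rvj_\tau+(e^{\tau\beta}-1)\,smuf_\tau\big].\tag{A.1}$$
The first order in $\tau$ is Eq. (8).

Since $f\ge1$ decreases, $v\ge1$ increases, and $fv\le\phi$, we have
$$\frac s\phi\,r\!\int_x^1\! m\le p\le s\,r\!\int_x^1\! m,\qquad \frac s\phi\,m\!\int_0^x\! r\le q\le s\,m\!\int_0^x\! r .\tag{A.2}$$

**Second variation.** Dots denote $\partial_\tau$ at $\tau=0$. Differentiating the two left sides below with respect to $x$, and using the linearized Eq. (5), we find
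$$\dot fv+\dot{j}u=\phi I,\qquad \dot fj-\dot{j}f=J,$$
where $I=\int_x^1(\alpha p+\beta q)$ and $J=\int_x^1(\alpha rj^2-\beta smf^2)$. Hence $\dot f=If+Ju/\phi$ and $\dot{j}=Ij-Jv/\phi$.

Insert these in the second order of Eq. (A.1), and use $2\int(\alpha p+\beta q)I=I(0)^2=(\dot\phi/\phi)^2$. The result for $H[\alpha,\beta]=\partial_\tau^2\ln\phi$ is
$$H=\int(\alpha^2p+\beta^2q)-\frac2{\phi^2}\iint_{x<y}(\alpha rv^2-\beta smu^2)(x)\,(\alpha rj^2-\beta smf^2)(y).\tag{A.3}$$
We will use the identities
$$(uv)'=rv^2+smu^2,\qquad -(fj)'=rj^2+smf^2.\tag{A.4}$$
They imply $|H|\le3\int(p+q)=O(s)$ when $|\alpha|,|\beta|\le1$. With Eq. (A.2), this shows that $\varepsilon_2$ may be differentiated twice in $\tau$ under the integral sign.

**Concavity in $1/D$.** The $\alpha\alpha$ part of the double-integral term in Eq. (A.3) equals
$$-\phi^{-2}\iint B(x)B(y)\min\{\gamma(x),\gamma(y)\},\qquad B=\alpha rj^2,\quad\gamma=v^2/j^2,$$
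because $\gamma$ is increasing. The minimum kernel is positive semidefinite, so this part is nonpositive. The same holds for the $\beta\beta$ part, with $\gamma=u^2/f^2$.

The mixed part is $2\iint K(x,y)\alpha(x)\beta(y)$, where
$$K(x,y)=\frac{s\,r(x)m(y)}{\phi^2}\times\begin{cases}v(x)^2f(y)^2,&x<y,\\ j(x)^2u(y)^2,&y<x.\end{cases}$$
By Eq. (A.4),
$$\int K\,dy\le\frac{r\,(v^2fj+j^2uv)}{\phi^2}=p(x),\qquad\int K\,dx\le\frac{sm\,(f^2uv+u^2fj)}{\phi^2}=q(y).$$
Take $\alpha=(1-a)\omega$ and $\beta=a\omega$, and use $2\omega(x)\omega(y)\le\omega(x)^2+\omega(y)^2$. Then
$$H\le\int\omega^2\big[(1-a)^2p+a^2q+b(p+q)\big]=\int\omega^2\big[(1-a)p+aq\big].\tag{A.5}$$

Now assume that $\ln(\hat D/D)$ is bounded, and follow the path $1/D_\tau=(1-\tau)/D+\tau/\hat D$. Put $\omega=-\partial_\tau\ln D_\tau$, so that $\partial_\tau\omega=-\omega^2$. Along this path,
$$\partial_\tau^2\ln\phi=H[(1-a)\omega,a\omega]-\int\omega^2[(1-a)p+aq]\le0 .$$
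The tangent inequality at $\tau=0$ is therefore
$$\ln(\hat\phi/\phi)\le\int[(1-a)p+aq]\,(D/\hat D-1).$$
By Jensen's inequality,
$$\ln\frac{\varepsilon_2[\hat D]}{\varepsilon_2[D]}=\ln\overline{\phi/\hat\phi}\ \ge\ 1-\int g\,\frac D{\hat D}.$$
Replacing $\hat D$ by $\lambda\hat D$, with $\lambda=\int gD/\hat D$, gives the lower bound in Eq. (10).

**Unbounded ratios.** Clip the logarithms of the ratios to $[-n,n]$. The clipped coefficients lie between the old and the new ones, so they converge in $L^1$ and the efficiencies converge.

By Eq. (A.2), $\overline p/r$ and $\overline q/m$ are bounded. The positive parts of $\overline p\ln(\hat r/r)$ and $\overline q\ln(\hat m/m)$ are thus integrable. Monotone and dominated convergence then extend Eqs. (10) and (11) to all profiles, with infinite integrals giving trivial bounds.

## Appendix B. Convergence of the iteration

Below, $c$ and $C$ are positive constants that depend only on $A$, and $\asymp$ denotes two-sided bounds with such constants.

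**Bounds on $g$.** Let $D$ be normalized. Since $r,m\ge e^{-D}$, the integrand of $c_n$ is at least $\exp[-\sum_iD(x_i)]$. Jensen's inequality gives $c_n\ge e^{-2n}/(2n)!$, that is,
$$\phi\ge\cosh(\sqrt s/e).$$
In particular, $\varepsilon_2^*<\infty$.

Suppose also that $\varepsilon_2\ge4G$. Then $\overline s\le C$. Moreover, Hölder's inequality
$$\varepsilon_2\le\Big(\int_0^\infty s\phi^{-2}ds\Big)^{1/4}\Big(\int_0^\infty s^{-1/3}\phi^{-2/3}ds\Big)^{3/4}$$
gives $\overline{s/\phi}\ge c$. Equation (A.2) now yields
$$Dg\asymp(1-a)D^a\!\int_x^1\! m+aD^{1-a}\!\int_0^x\! r .\tag{B.1}$$

**Bounds on the iterates.** We proceed by induction, starting from $\varepsilon_2[D_1]=4G$. Since $D_{n+1}^2\ge D_ng_n$, the lower bounds below show that $D_{n+1}$ is an allowed profile. Equation (15) then gives $\varepsilon_2[D_{n+1}]\ge4G$ and $Z_n^2\ge4G/\varepsilon_2^*$, so $D_{n+1}^2\asymp D_ng_n$.

- For $a=1$, Eq. (B.1) is $Dg\asymp x$, so $D_n\asymp\sqrt x$ for $n\ge2$.
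- For $a=0$, the same holds with $1-x$ in place of $x$.
- For $0<a<1$, Jensen's inequality gives $\int_0^{1/2}r\ge1/4$ and $\int_{1/2}^1m\ge1/4$. Hence $D_{n+1}^2\ge c\min(1,D_n)$, so $D_n\ge c$ for all $n$. Then $r$ and $m$ are bounded, and $D_{n+1}^2\le C\max(1,D_n)$, so $D_n\le C$.

In every case, $y_n=g_n/D_n$ satisfies $y_n\le C$ uniformly in $n$ and $x$.

**Rate.** Let $\Delta_n=\ln(\varepsilon_2^*/\varepsilon_2[D_n])$. The inequality $\ln y\le2(\sqrt y-1)$ implies
$$y\ln y-y+1\le(1+2\sqrt y)(\sqrt y-1)^2 .$$
Using both parts of Eq. (15), we get
$$\Delta_n\le\int D_n(y_n\ln y_n-y_n+1)\le C\int D_n(\sqrt{y_n}-1)^2=2C(1-Z_n)\le C(\Delta_n-\Delta_{n+1}).$$
Thus $\Delta_{n+1}\le(1-1/C)\Delta_n$, with $C>1$.

**Limit.** By the Cauchy–Schwarz inequality,
$$\int|D_{n+1}-D_n|\le(1-Z_n)+\sqrt{2(1-Z_n)}\le\tfrac12\Delta_n+\sqrt{\Delta_n}.$$
So $D_n$ converges geometrically in $L^1$ to a normalized profile $D_*$. The uniform bounds make $r$ and $m$ converge in $L^1$ as well, and therefore $\varepsilon_2[D_*]=\varepsilon_2^*$.

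One more step of the iteration, applied to $D_*$, cannot increase the efficiency. This forces $\int\sqrt{D_*\,g[D_*]}=1$, that is, $g[D_*]=D_*$.

## Appendix C. Shape of the optimal profile

Define $w=\sqrt{m/r}=D^{-\delta/2}$, so that a profile is favourable when $w$ is nonincreasing. For such a profile, fix $x\in(0,1)$.

The function $y\mapsto j(y)^2-sw(x)^2f(y)^2$ has derivative $2srfj\,[w(x)^2-w(y)^2]$, which is nonnegative for $y>x$. The function $y\mapsto v(y)^2-sw(x)^2u(y)^2$ has derivative $2sruv\,[w(y)^2-w(x)^2]$, which is nonnegative for $y<x$. Comparing with the boundary values gives, at $x$,
$$j^2\le sw^2(f^2-1),\qquad sw^2u^2\le v^2-1 .\tag{C.1}$$
Both inequalities are reversed for unfavourable profiles. For favourable ones, Eq. (C.1) implies $uj<fv$, and so $N=\overline{s(fv-uj)/\phi}>0$.

From Eq. (5), $(\overline p/r)'=-mN$ and $(\overline q/m)'=rN$. Whenever $D$ is positive and locally absolutely continuous in $(0,1)$, it follows that
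$$(Dg)'=b\,(\overline p+\overline q)\,D'+\delta N,\qquad(\overline p+\overline q)'=-g\,D'/D .\tag{C.2}$$
By the first identity, the iteration (14) maps favourable profiles to favourable profiles. Hence $D_*$ is favourable.

The equation $g=D_*$ can be written as
$$1=(1-a)D_*^{a-2}\,(\overline p/r)+aD_*^{-1-a}\,(\overline q/m).$$
The right side is strictly decreasing in $D_*$, and its coefficients are absolutely continuous in $x$. By the implicit function theorem, $D_*$ is locally absolutely continuous in $(0,1)$. The coefficients are then $C^1$ there, and so is $D_*$.

The second identity in Eq. (C.2) now says that $\overline p+\overline q+D_*$ is constant. Each of the three terms has unit integral, so
$$\overline p+\overline q=3-D_* .$$
Substituting this in the first identity gives Eq. (18). Since $N>0$, monotonicity is strict when $A\ne1$.

For $0<a<1$, we have $\overline q\to0$ at $x=0$ and $\overline p\to0$ at $x=1$. Therefore $D_*(0)=(1-a)[3-D_*(0)]$ and $D_*(1)=a[3-D_*(1)]$, which is Eq. (17).

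For $a=1$, the argument at $x=1$ is unchanged, while $D_*\asymp\sqrt x$ gives $D_*(0)=0$. The case $a=0$ follows by symmetry.

## Appendix D. Bounds on the gain

**Upper bound in Eq. (19).** By truncation, mollification and continuity, it suffices to treat a smooth normalized $D$ that is bounded above and away from zero. Extend it to $x>1$ with the same regularity and bounds.

Write $g=g_H(z)$, and define a coordinate $z\in[0,1]$ by
$$x'(z)=Y\,D(x(z))^{g/2}\,e^{-\Psi(g)/2},\qquad x(0)=0.\tag{D.1}$$
The value $x(1)$ is continuous in $Y$ and ranges over $(0,\infty)$. We choose $Y$ so that $x(1)=1$.

In this coordinate the coefficients are $D^{a-1}x'$ and $D^{-a}x'$. Applying Eq. (11) with the reference pair $(1,1)$ gives
$$\ln\frac{\varepsilon_2}{4G}\le\int(g\ln D-2\ln x')\,dz=\int\Psi(g)\,dz-2\ln Y .$$
It remains to show that $Y\ge1$. Rearranging Eq. (D.1) and using the weighted arithmetic–geometric mean inequality,
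$$3x'=(2+g)\,Y^{\frac2{2+g}}\Big(\frac{Dx'}g\Big)^{\frac g{2+g}}\le2Y+Dx'.$$
Integration over $z$ gives $3\le2Y+1$, as required.

**The constants in Eq. (20).** Let $H_n=\int h^n$, which vanishes for odd $n$. Expanding $\Psi$ gives
$$\int\Psi(g_H)=\sum_{n\ge1}\frac{1-3^{1-2n}}{2n(2n-1)}\,\delta^{2n}H_{2n}\le\frac{H_2}3\,\delta^2+\Big(\ln\frac{27}{16}-\frac13\Big)H_4\,\delta^4 .\tag{D.2}$$
Here we used $|\delta h|\le1$, and the fact that the coefficients sum to $[\Psi(0)+\Psi(2)]/2=\ln(27/16)$. Similarly, $\int\sqrt{g_H}\le1-H_2\delta^2/8$.

With $y=2x-1$, Eq. (12) expands as $h=\sum_{n\text{ odd}}h_ny^n$, where
$$h_n=\frac{(n+1)(n+2)}{2^{n+3}\,G}\sum_{l\ge1}\frac{(-1)^{l-1}}{l^{n+2}}>0,\qquad\sum_nh_n=1 .$$
The first five coefficients are approximately $0.3691,\ 0.3317,\ 0.1778,\ 0.0766,\ 0.0293$. For $0\le y\le1$, dropping terms gives the first bound below, and comparing partial sums of the coefficients gives the second:
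$$h\ge0.369y+0.331y^3+0.177y^5+0.076y^7+0.029y^9,$$
$$h\le0.370y+0.331y^3+0.178y^5+0.121y^7 .$$
Integrating powers of these polynomials gives $0.162<H_2<1/6$ and $H_4<1/12$. Since $\ln(27/16)-1/3<0.19$, Eq. (20) follows.

**Proof of Eq. (21).** Equation (D.2) gives $\ln\Gamma\le H_2\delta^2/3+O(\delta^4)$. For the reverse inequality, take the profile defined by
$$D(x(z))=\lambda e^{2\delta h(z)/3},\qquad x'=Y\sqrt D,$$
with $\lambda$ and $Y$ fixed by $x(1)=1$ and $\int D\,dx=1$. These two conditions give
$$-2\ln Y=3\ln\int e^{\delta h/3}-\ln\int e^{\delta h}=-\tfrac13H_2\delta^2+O(\delta^4).$$

In the coordinate $z$, the coefficients are $YD^{\delta/2}$ and $YD^{-\delta/2}$. Therefore $\varepsilon_2=Y^{-2}\varepsilon_2[e^{\tau h},e^{-\tau h}]$, with $\tau=\delta^2/3$. By Eq. (8),
$$\ln\varepsilon_2[e^{\tau h},e^{-\tau h}]=\ln4G+2H_2\tau+O(\tau^2).$$
Adding the two contributions gives $\ln\Gamma\ge H_2\delta^2/3+O(\delta^4)$.

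## Appendix E. Monotone profiles

**Proof of Eq. (22).** Monotone rearrangement is a contraction in $L^1$ and is compatible with the monotone maps $D\mapsto r$ and $D\mapsto m$. By continuity, it suffices to consider finitely many homogeneous layers.

A layer of thickness $\ell$ carries the column $(f,j/k)^T$ towards the target through the matrix
$$T_w=\begin{pmatrix}\cosh\theta&w^{-1}\sinh\theta\\ w\sinh\theta&\cosh\theta\end{pmatrix},\qquad\theta=\frac{k\ell}{\sqrt D}.$$
The function $\phi$ is the $(1,1)$ entry of the product of these matrices.

For $w\ge1$, the matrix $T_w$ preserves the cone of columns with $0\le y_1\le y_2$, because
$$(T_wy)_2-(T_wy)_1\ge e^{-\theta}(y_2-y_1).$$
In the same way, for $w\le1$ it preserves the columns with $y_1\ge y_2\ge0$. Since $T_w^T=T_{1/w}$, for $w\ge1$ it also preserves the rows with $y_1\ge y_2\ge0$.

Suppose that a block of layers next to the wall, possibly empty, is already sorted and contains the smallest values of $w$. Select the remaining layer with the smallest $w$, and rescale $(r,m)$ so that this value is $1$. Let $V$ be the column produced by the sorted block, $M$ the product of the intervening layers, and $U$ the row produced by the layers beyond the selected one.

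Moving the selected layer next to the sorted block lowers $\phi$ by
$$U(T_1M-MT_1)V=\sinh\theta\;U(XM-MX)V,\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
By the cone properties, $U$ and $V^T$ are nonnegative combinations of $(1,0)$ and $(1,1)$. On these generators, the form $U(XM-MX)V$ takes the values
$$M_{21}-M_{12},\qquad M_{21}-M_{12}\pm(M_{22}-M_{11}),\qquad0 .$$
The cone properties applied to $M(1,1)^T$ and $(1,1)M$ give $M_{21}-M_{12}\ge|M_{22}-M_{11}|$, so all these values are nonnegative. The move therefore never increases $\phi$. Repeating it sorts the medium.

**Proof of Eq. (23).** For $x<1$, write $f=\cosh\vartheta$ and $\zeta=j/(k\sinh\vartheta)$. Equation (5) gives
$$-\vartheta'=kr\zeta,\qquad-(\vartheta\zeta)'=km+kr\,(\vartheta\coth\vartheta-1)(w^2-\zeta^2).$$
For a favourable profile, Eq. (C.1) says that $\zeta\le w$. Since $\vartheta\coth\vartheta>1$ and $\vartheta\zeta\to0$ at $x=1$, we get $\vartheta\zeta\ge k\int_x^1m$. Hence
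$$-\tfrac12(\vartheta^2)'\ge s\,r\int_x^1m,\qquad\text{so}\qquad\vartheta(0)^2\ge2sc_1=2s\langle t\rangle .$$
As $\phi=\cosh\vartheta(0)$, this is the first inequality in Eq. (23). Integration over $s$ gives the second.

For unfavourable profiles, $\zeta\ge w$ and these inequalities are reversed. Equality requires $\zeta=w$ almost everywhere. By the derivation of Eq. (C.1), this happens only if $w$ is constant.
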